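\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\title{\bf Energy identity, time regularity and non-uniqueness for a dynamic cohesive interface model with and without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

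\begin{small}
\noindent{\bf Abstract.} We consider two bodies joined by a cohesive interface with activation threshold, softening and elastic unloading. For Kelvin--Voigt bodies, Negri and Scala constructed dynamic solutions satisfying the energy identity. We prove that their theorem holds for purely elastic bodies, for all finite energy data, on Lipschitz domains of any dimension. The solutions are strong vanishing viscosity limits, and their internal variable is the true maximal opening. For positive viscosity we show that every weak solution has square integrable acceleration at positive times, with no convexity assumption on the energy. We also obtain higher time regularity without viscosity. Finally, we show that uniqueness fails, with or without viscosity: an intact interface at rest may open under a load which stays below the activation threshold.
\end{small}

\section{Introduction}

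In a cohesive model \cite{Ba} the two faces of a crack exchange a traction which depends on the opening and on its history. For a prescribed crack path the quasi-static theory is well developed: see \cite{DMZ,CT} for evolutions of global minimizers and \cite{Al,NS17,NV} for evolutions of equilibria. In dynamics, the existence results known to us for cohesive laws with unloading rely on viscosity in the bulk. Thomas and Zanini \cite{TZ} constructed semistable energetic solutions for visco-elastic bodies. Negri and Scala \cite{NS} treated the initially rigid law of Ortiz and Pandolfi \cite{OP} for Kelvin--Voigt bodies. On the other hand, simulations of dynamic fracture commonly combine this law with a purely elastic bulk; see \cite{GAAM} for a recent example.

The model of \cite{NS} is the following. Two bodies $\Om^\pm$ meet along an interface $K$, the displacement $u$ is scalar, and $w=\jump{u}$ is its jump across $K$. The stress $\sigma=\mu\nabla u+\eta\nabla\dot u$ satisfies
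\begin{equation}\label{pde}
\rho\ddot u-\operatorname{div}\sigma=f\ \text{ in }\Om^\pm,\qquad
\sigma^+\nu=\sigma^-\nu\in\partial_w\psi(w,\xi)\ \text{ on }K,
\end{equation}
where $\psi$ is the cohesive energy density and $\xi(t)$ is the largest value of $|w|$ reached up to time $t$. For planar domains and $\eta>0$, the main results of \cite{NS} are the existence of a weak solution with energy identity, and the existence of a solution with $\ddot u\in L^\infty(0,T;L^2)$. Besides compatible data, the second result requires a concave softening curve, uniform convexity of the potential energy (a smallness condition), no surface loads, and $\jump{\dot u(0)}=0$. Uniqueness is not addressed there.

Our main result, Theorem \ref{t.main}, removes the viscosity from the first of these theorems and puts no other hypothesis in its place. The difficulty is that for $\eta=0$ the energy controls $w$ only in $H^{1/2}(0,T;L^2(K))$. This norm does not control the maximum in time which defines $\xi$, and the power of the cohesive traction has no pointwise meaning. A sequence of viscous solutions could therefore damage the interface by short peaks of the opening which disappear in the limit, or lose energy to high frequencies. We show that neither occurs.

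We then turn to the second theorem of \cite{NS}. For $\eta>0$, Theorem \ref{t.reg} removes the concavity, the convexity and the restriction on the loads. It applies to every weak solution, and at positive times it needs no compatibility of the data. Theorem \ref{t.reg0} gives higher regularity for $\eta=0$. Theorem \ref{t.non} shows that solutions with energy identity are not unique, for any $\eta\ge0$.

The positive results rest on one observation. The increment of $\psi$ between two times is at least the work of the traction computed by the trapezoidal rule, up to an error which is quadratic in the increment of $w$ and does not involve the increment of $\xi$ (Lemma \ref{l.two}). This difference is exactly the interface term in an energy identity for $u(t)-u(s)$ (Proposition \ref{p.two}).

Several ideas come from earlier work. The regularization of $\xi_0$ and the chain rule for the interface energy are taken from \cite{NS}. Our estimate for $u(t)-u(s)$ is a finite difference relative of the second order energy inequality for hysteresis operators \cite{Kr}, and of the discrete estimate in \cite[Section 4.3]{NS}; it uses a doubling of the time variable in the spirit of \cite{Kz}. The quadratic error vanishes in $H^{1/2}$ by the same mechanism as the energy flux in Onsager's problem \cite{CET,CCFS}. Non-uniqueness caused by events which accumulate at the initial time is known in impact mechanics \cite{Bal}.

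\section{Setting and preliminaries}

\subsection{Geometry and spaces}

Let $d\ge2$ and $\Om=\Om^+\cup\Om^-$, where $\Om^\pm\subset\R^d$ are disjoint bounded Lipschitz domains. Set $K=\partial\Om^+\cap\partial\Om^-$; integrals on $K$ refer to $\mathcal H^{d-1}$. We fix sets $\partial_D\Om^\pm\subset\partial\Om^\pm\setminus K$ of positive measure and put
\[
\U=\{u\in H^1(\Om): u=0\text{ on }\partial_D\Om^\pm\},\qquad \|u\|_\U=\|\nabla u\|_{L^2}.
\]
We write $(\cdot,\cdot)$ for the duality of $\U^*$ and $\U$, and $\langle\cdot,\cdot\rangle$ for the product in $L^2=L^2(\Om)$. The jump $Ju=\jump u=u^+-u^-$ defines a compact operator $J:\U\to L^2(K)$. The trace inequality in $W^{1,1}$, applied to $u^2$ and $|u|^3$, and Ladyzhenskaya's inequality give
\begin{equation}\label{trace}
\int_K|\jump u|^2\le C\|u\|_{L^2}\|u\|_\U,\qquad\text{and, if $d=2$,}\quad
\int_K|\jump u|^3\le C\|u\|_{L^2}\|u\|^2_\U .
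\end{equation}

\subsection{Energies}

The coefficients $\rho,\mu,\eta$ are constant on each of $\Om^\pm$. We assume $\rho,\mu>0$, and either $\eta>0$ or $\eta\equiv0$. Set
\[
\E(u)=\tfrac12\int_\Om\mu|\nabla u|^2,\qquad \K(v)=\tfrac12\int_\Om\rho v^2,\qquad \D(v)=\int_\Om\eta|\nabla v|^2,
\]
and define $A_\mu:\U\to\U^*$ by $(A_\mu u,\phi)=\int_\Om\mu\nabla u\cdot\nabla\phi$, and $A_\eta$ likewise. The energy space $\X=\U\times L^2$ carries the Hilbert norm given by $\frac12\|(u,v)\|_\X^2=\E(u)+\K(v)$.

The cohesive law is generated by a function $\hat\psi:[0,\infty)\to[0,\infty)$ such that
\begin{itemize}
\item[\it(H1)] $\hat\psi$ is concave, $\hat\psi(0)=0$, $\hat\psi\not\equiv0$, and $\hat\psi$ is constant on $[\xi_c,\infty)$ for some $\xi_c$, chosen minimal;
\item[\it(H2)] $g:=\hat\psi'$ is Lipschitz continuous, with constant $\beta$.
\end{itemize}
These conditions follow from the hypotheses with the same names in \cite{NS}, and are assumed throughout. The activation threshold is $\sigma_c=g(0)>0$. As a tool we shall also use the \emph{constant law} $g\equiv\sigma_c$, with $\beta=0$ and $\xi_c=\infty$; the present section and Section \ref{s.visc} apply to it as well. The interface energy is
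\[
\Psi(u,\xi)=\int_K\psi(\jump u,\xi),\qquad
\psi(w,\xi)=\begin{cases}\hat\psi(|w|)&\text{if }|w|\ge\xi,\\[2pt]
\hat\psi(\xi)-\dfrac{g(\xi)}{2\xi}(\xi^2-w^2)&\text{if }|w|<\xi.\end{cases}
\]
Let $m(\lambda)=-(g(\lambda)/\lambda)'$. Then $m\ge0$, $m>0$ a.e.\ on $(0,\xi_c)$, and $\lambda^2m(\lambda)$ is bounded. By differentiation,
\begin{gather}
\psi(\cdot,\xi)\text{ is $\sigma_c$-Lipschitz},\qquad w\mapsto\psi(w,\xi)+\tfrac\beta2w^2\text{ is convex},\label{psi1}\\
\psi(w,\xi_2)-\psi(w,\xi_1)=\tfrac12\int_{\xi_1}^{\xi_2}(\lambda^2-w^2)^+m(\lambda)\,d\lambda .\label{psi2}
\end{gather}
Thus $\psi$ is non-negative, Lipschitz, and non-decreasing in $\xi$. Moreover $\psi(w,\xi)=\psi(w,\xi\wedge\xi_c)$, which also defines $\psi(w,\infty)$. If $|w|\le\xi<\infty$, the inclusion $\tau\in\partial_w\psi(w,\xi)$ means that
\begin{equation}\label{theta}
w=\xi\theta\quad\text{and}\quad\tau=g(\xi)\theta\qquad\text{for some }\theta\in[-1,1].
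\end{equation}

\subsection{Increments of the cohesive density}

Let $(w_i,\xi_i,\tau_i,\theta_i)$, $i=1,2$, satisfy \eqref{theta}, with $\xi_1\le\xi_2$. We write $\delta w=w_2-w_1$, and so on, and define
\[
b_i=\psi(w_2,\xi_2)-\psi(w_1,\xi_1)-\tau_i\,\delta w,\qquad b=\tfrac12(b_1+b_2).
\]

\begin{lemma}\label{l.two}
Let $|w_1|\vee|w_2|\le\zeta\le\infty$ and $P(\zeta)=\frac12\int_{\xi_1}^{\xi_2}(\lambda^2-\zeta^2)^+m\,d\lambda$. Then
\begin{equation}\label{two}
b_1\ge P(\zeta)-\tfrac\beta2|\delta w|^2,\qquad b_2\ge P(\zeta)-2\sigma_c|\delta w|,\qquad b\ge P(\zeta)-\tfrac\beta2|\delta w|^2 .
\end{equation}
If $g''\le\kappa$ in the sense of distributions on $(0,\infty)$, with $\kappa\ge0$, then $b\ge-\frac\kappa{12}|\delta w|^3$. For the constant law,
\begin{equation}\label{twoconst}
b_1\ge\tfrac{\sigma_c}2\,\xi_2|\delta\theta|^2,\qquad 0\le b\le\sigma_c\,\delta\xi .
\end{equation}
\end{lemma}

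\begin{proof}
By \eqref{psi2}, $\psi(w_2,\xi_2)-\psi(w_2,\xi_1)\ge P(\zeta)$. Estimating $\psi(w_2,\xi_1)-\psi(w_1,\xi_1)$ by \eqref{psi1} gives the bounds for $b_1$ and $b_2$.

Put $g_i=g(\xi_i)$. From $\psi(w_i,\xi_i)=\hat\psi(\xi_i)-\frac12g_i\xi_i+\frac12\tau_iw_i$ we get
\begin{equation}\label{bform}
b=\tfrac12(1-\theta_1\theta_2)(g_1\xi_2-g_2\xi_1)+\Big[\int_{\xi_1}^{\xi_2}g\,d\lambda-\tfrac12(g_1+g_2)\,\delta\xi\Big].
\end{equation}
The first term is non-negative. The bracket is the error of the trapezoidal rule. It is at least $-\frac\beta2(\delta\xi)^2$, and at least $-\frac\kappa{12}(\delta\xi)^3$ if $g''\le\kappa$.

To replace $\delta\xi$ by $|\delta w|$, let $\xi_*=\xi_1\vee|w_2|$. If $\xi_*=0$, then $\delta w=0$ and $b=b_1\ge P(\zeta)$. Otherwise, for $\lambda\in[\xi_*,\xi_2]$ let $b(\lambda)$ be the value of $b$ when $(\xi_2,\tau_2)$ is replaced by $(\lambda,g(\lambda)w_2/\lambda)$. Since $w_1w_2\le(\lambda\wedge\zeta)^2$,
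\[
b'(\lambda)=\tfrac12(\lambda^2-w_1w_2)\,m(\lambda)\ge\tfrac12(\lambda^2-\zeta^2)^+m(\lambda).
\]
The integrand of $P(\zeta)$ vanishes on $(\xi_1,\xi_*)$, so $b\ge P(\zeta)+b(\xi_*)$. We apply \eqref{bform} to $b(\xi_*)$ and use $\xi_*-\xi_1\le|\delta w|$. This proves both lower bounds for $b$.

For the constant law, $b=\frac{\sigma_c}2(1-\theta_1\theta_2)\delta\xi$ and $b_1=\frac{\sigma_c}2\big[\xi_2|\delta\theta|^2+(1-\theta_1^2)\delta\xi\big]$.
\end{proof}

\section{Main results}

\subsection{Weak solutions and energy identity}

As in \cite{NS}, the data always satisfy
\begin{equation}\label{data}
f\in W^{1,2}(0,T;\U^*),\qquad (u_0,v_0)\in\X,\qquad \xi_0\in L^2(K),\qquad|\jump{u_0}|\le\xi_0 .
\end{equation}

\begin{definition}\label{d.sol}
Let $u\in C([0,T];\U)\cap C^1([0,T];L^2)$, with $u\in W^{1,2}(0,T;\U)$ if $\eta>0$, and let $w=\jump u$. The pair $(u,\xi)$ is a \emph{weak solution} if $u(0)=u_0$, $\dot u(0)=v_0$,
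\begin{equation}\label{max}
\xi(t)=\xi_0\vee\sup_{s\in[0,t]\cap\mathbb Q}|w(s)|\qquad\text{for every }t\in[0,T],
\end{equation}
and there is $\tau\in L^\infty((0,T)\times K)$ such that
\begin{equation}\label{eq}
\rho\ddot u+A_\mu u+A_\eta\dot u+J^*\tau=f\ \text{ in }L^2(0,T;\U^*),\qquad \tau\in\partial_w\psi(w,\xi)\ \text{ a.e.}
\end{equation}
\end{definition}

Since $w\in C([0,T];L^2(K))$, the function $\xi(t)$ is the least one which dominates a.e.\ $\xi_0$ and each $|w(s)|$, $s\le t$. For $\eta=0$ we allow the value $\infty$; all values $\xi\ge\xi_c$ describe the same broken state. If $w\in W^{1,2}(0,T;L^2(K))$, then $w(\cdot,x)$ is absolutely continuous for a.e.\ $x$, and \eqref{max} is equivalent to $\xi\in W^{1,2}(0,T;L^2(K))$ together with the Karush--Kuhn--Tucker conditions
\begin{equation}\label{kkt}
\xi(0)=\xi_0,\qquad\dot\xi\ge0,\qquad|w|\le\xi,\qquad\dot\xi\,(\xi-|w|)=0 .
\end{equation}
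In that case $\dot\xi\le|\dot w|$. By the Hahn--Banach theorem in $L^1((0,T)\times K)$, the existence of $\tau$ in \eqref{eq} is equivalent to the variational inequality used in \cite{NS}. So for $\eta>0$ we recover the weak solutions of \cite{NS}, with the first two conditions in \eqref{kkt} made explicit.

The \emph{energy identity} is
\begin{equation}\label{en}
\E(u(t))+\K(\dot u(t))+\Psi(u(t),\xi(t))+\int_0^t\D(\dot u)\,ds=\E(u_0)+\K(v_0)+\Psi(u_0,\xi_0)+\W(t),
\end{equation}
where $\W(t)=(f(t),u(t))-(f(0),u_0)-\int_0^t(\dot f,u)\,ds$ is the work $\int_0^t(f,\dot u)\,ds$, integrated by parts. For $\eta>0$, weak solutions exist and satisfy \eqref{en}; see \cite{NS} and Proposition \ref{p.ex}.

\begin{theorem}\label{t.main}
Let $\eta=0$. For all data as in \eqref{data} there is a weak solution $(u,\xi)$ which satisfies the energy identity \eqref{en} for every $t\in[0,T]$.

More precisely, let $(u_n,\xi_n)$ be any weak solutions with the same initial data, with viscosities $0<\eta_n\to0$ and loads $f_n\to f$ in $W^{1,2}(0,T;\U^*)$. Then a subsequence converges to such a solution, in the sense that
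\begin{gather*}
(u_n,\dot u_n)\to(u,\dot u)\ \text{ in }C([0,T];\X),\qquad\int_0^T\!\!\int_\Om\eta_n|\nabla\dot u_n|^2\to0,\\
\xi_n(t)\wedge\xi_c\to\xi(t)\wedge\xi_c\ \text{ in }L^2(K)\ \text{ for every }t .
\end{gather*}
\end{theorem}

\subsection{Solutions with higher time regularity}

Following \cite{NS}, we call the data \emph{compatible} if $v_0\in\U$ and there are $a_0\in L^2$ and a measurable $\tau_0\in\partial_w\psi(\jump{u_0},\xi_0)$ with
\begin{equation}\label{comp}
\rho a_0+A_\mu u_0+A_\eta v_0+J^*\tau_0=f(0).
\end{equation}

\begin{theorem}\label{t.reg}
Let $\eta>0$ and let $(u,\xi)$ be any weak solution.
\begin{itemize}
\item[(i)] We have $t\dot u\in L^\infty(0,T;\U)$ and $t\ddot u\in L^\infty(0,T;L^2)\cap L^2(0,T;\U)$.
\item[(ii)] If the data are compatible and $\int_K\jump{v_0}^2/\xi_0<\infty$ (with $0/0=0$), then
\[
u\in W^{2,\infty}(0,T;L^2)\cap W^{2,2}(0,T;\U).
\]
\end{itemize}
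\end{theorem}

Part (ii) contains the regularity theorem of \cite{NS}, without its hypotheses (H3) and (H4). By part (i), if $f(t)\in L^2$ for a.e.\ $t$, then every weak solution has $\operatorname{div}\sigma(t)\in L^2$ for a.e.\ $t$. It is then a strong solution of \eqref{pde}, with the interface conditions read as normal traces.

\begin{theorem}\label{t.reg0}
Let $\eta=0$ and $f\in W^{1,2}(0,T;L^2)$. Assume that the data are compatible and $\jump{v_0}=0$. Then there is a weak solution which satisfies \eqref{en} for every $t$ and has the following properties.
\begin{itemize}
\item[(i)] The functions $w$ and $\xi$ belong to $W^{1,2}(0,T;L^2(K))$ and satisfy \eqref{kkt}.
\item[(ii)] If $d=2$ and $g''$ is bounded above on $(0,\infty)$ in the sense of distributions, then $u\in W^{2,\infty}(0,T;L^2)\cap W^{1,\infty}(0,T;\U)$.
\end{itemize}
\end{theorem}

Part (ii) covers every $\hat\psi\in C^{2,1}([0,\infty))$ satisfying (H1). It does not cover laws for which $g$ has a corner at $\xi_c$, such as linear softening, and we do not know whether its conclusion holds for them. All our other results include these laws.

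\subsection{Non-uniqueness}

\begin{theorem}\label{t.non}
Let $\Om^+=(-1,1)\times(0,1)$ and $\Om^-=(-1,1)\times(-1,0)$, clamped on $\{y=\pm1\}$. Let $\rho=\mu=1$, $T=\frac12$, $u_0=v_0=0$ and $\xi_0=0$. For every constant $\eta\ge0$ and every law satisfying (H1) and (H2), there is a load $f=J^*\ell\in W^{1,2}(0,T;\U^*)$, with $f(0)=0$ and $|\ell|<\sigma_c$ a.e., which admits two weak solutions satisfying \eqref{en}. One is $u=0$, $\xi=0$. The other has $\xi(t)\not\equiv0$ for every $t>0$.
\end{theorem}

For $\eta>0$ both solutions have the regularity of Theorem \ref{t.reg}(ii). The initial rigidity of the interface is then essential, since uniqueness holds when $\inf\xi_0>0$ (Proposition \ref{p.ex}). The load in the example acts on the faces of $K$; we leave open the question of uniqueness for $f\in W^{1,2}(0,T;L^2)$.

\section{The viscous evolution}\label{s.visc}

In this section $\eta>0$. We write $X=(u,\dot u)$ and $X_0=(u_0,v_0)$. We use the following classical fact \cite[Chapter XVIII]{DL}. For $F\in L^2(0,T;\U^*)$, the equation $\rho\ddot u+A_\mu u+A_\eta\dot u=F$ has a unique solution in $W^{1,2}(0,T;\U)\cap W^{2,2}(0,T;\U^*)$ with $X(0)=X_0$. Moreover $X\in C([0,T];\X)$ and
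\begin{equation}\label{lin}
\tfrac12\|X(t)\|_\X^2+\int_0^t\D(\dot u)\,ds=\tfrac12\|X_0\|_\X^2+\int_0^t(F,\dot u)\,ds .
\end{equation}

\subsection{Existence}

For $d=2$ the next result, apart from uniqueness, is in \cite{NS}. We include a short proof for our setting.

\begin{proposition}\label{p.ex}
A weak solution exists, and it is unique if $\inf\xi_0>0$. Every weak solution satisfies \eqref{en} and
\begin{equation}\label{chain}
\partial_t\,\psi(w,\xi)=\tau\dot w\qquad\text{a.e.\ in }(0,T)\times K .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\xi_0\ge\eps>0$. For $u\in W^{1,2}(0,T;\U)$ with $u(0)=u_0$, define $\xi$ by \eqref{max} and put $\tau[u]=g(\xi)w/\xi$. Then $|\tau[u_1]-\tau[u_2]|(t)\le C_\eps\int_0^t|\dot w_1-\dot w_2|$ a.e.\ on $K$. Let $\bar u$ solve the linear equation with $F=f-J^*\tau[u]$. By \eqref{lin},
\[
\int_0^t\|\dot{\bar u}_1-\dot{\bar u}_2\|_\U^2\le C_\eps\int_0^t\!\int_0^s\|\dot u_1-\dot u_2\|_\U^2\,dr\,ds .
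\]
Hence an iterate of $u\mapsto\bar u$ is a contraction, and there is exactly one solution.

In general let $(u_\eps,\xi_\eps)$ be the solution with datum $\xi_0\vee\eps$. Since $|\tau_\eps|\le\sigma_c$, a subsequence of $u_\eps$ converges weakly to some $u$ in $W^{1,2}(0,T;\U)\cap W^{2,2}(0,T;\U^*)$. Then $w_\eps\to w$ in $L^2((0,T)\times K)$ and $\dot w_\eps$ is bounded in this space. Therefore $w_\eps\to w$ and $\xi_\eps\to\xi$ in $L^2(K;C([0,T]))$, with $\xi$ given by \eqref{max}. Taking a weak$^*$ limit of $\theta_\eps$ in \eqref{theta} yields \eqref{eq}.

For any weak solution, $t\mapsto\psi(w,\xi)$ is absolutely continuous at a.e.\ point of $K$. Both sides of \eqref{chain} vanish a.e.\ on $\{\xi=0\}$. On $\{\xi>0\}$ put $c=g(\xi)/\xi$. There $\partial_t\psi=cw\dot w-\frac12\dot c\,(\xi^2-w^2)$, and the last term is zero by \eqref{kkt}. This proves \eqref{chain}, and \eqref{en} follows from \eqref{lin}.
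\end{proof}

\subsection{An energy identity with two times}

Let $(u,\xi)$ be a weak solution. For $s\le t$ we write $\delta u=u(t)-u(s)$, and so on, and set
\[
E(t,s)=\tfrac12\|X(t)-X(s)\|_\X^2 .
\]
We denote by $B_1(t,s)$, $B_2(t,s)$, $B(t,s)$ the integrals over $K$ of $b_1$, $b_2$, $b$, where the first state is taken at time $s$ and the second at time $t$. Given $t^*\in(0,T]$, the symbol $\iint$ denotes integration over $\{0<s<t<t^*\}$. Inside it, kernels are evaluated at $t-s$.

\begin{proposition}\label{p.two}
For every $k\in C^1([0,T])$ and every $t^*$,
\begin{multline}\label{M}
\int_0^{t^*}k(t^*-s)\,(E+B_1)(t^*,s)\,ds+\iint\big[k\,\D(\delta\dot u)-2k'B\big]\\
=\int_0^{t^*}k(t)\,(E-B_2)(t,0)\,dt+\iint k\,(\delta f,\delta\dot u).
\end{multline}
\end{proposition}

\begin{proof}
Apply \eqref{lin} to $t\mapsto u(t)-u(t-r)$ on $(r,t^*)$, multiply by $k(r)$ and integrate over $r\in(0,t^*)$. This gives
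\[
\int_0^{t^*}k(t^*-s)E(t^*,s)\,ds+\iint k\Big[\D(\delta\dot u)+\int_K\delta\tau\,\delta\dot w\Big]=\int_0^{t^*}k(t)E(t,0)\,dt+\iint k\,(\delta f,\delta\dot u).
\]
By \eqref{chain}, $\partial_tB_1=\int_K\delta\tau\,\dot w(t)$ and $\partial_sB_2=\int_K\delta\tau\,\dot w(s)$; no derivative of $\tau$ occurs here. Since $B_1$ and $B_2$ vanish for $s=t$, integration by parts yields
\[
\iint k\int_K\delta\tau\,\delta\dot w=\int_0^{t^*}k(t^*-s)B_1(t^*,s)\,ds+\int_0^{t^*}k(t)B_2(t,0)\,dt-\iint k'(B_1+B_2).\qedhere
\]
\end{proof}

We mostly use the kernel $k_h(r)=h^{-1}e^{-r/h}$, $0<h<T$, for which $-k_h'=k_h/h$. We set
\[
Z_h(t)=\int_0^tk_h(t-s)E(t,s)\,ds .
\]
The first term on the right of \eqref{M} will be estimated with the next lemma.

\begin{lemma}\label{l.init}
For compatible data let $Y(t)=(E+B_1)(t,0)$, where $\tau(0):=\tau_0$. Then $(E-B_2)(t,0)=Y(t)-2B(t,0)$, $Y(0)=0$, and
\begin{equation}\label{Y}
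\dot Y+\D(\dot u-v_0)=\langle\rho a_0,\dot u-v_0\rangle+(A_\mu v_0,u-u_0)+\int_K(\tau-\tau_0)\jump{v_0}+(f-f(0),\dot u-v_0).
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from the definitions. For \eqref{Y}, subtract \eqref{comp} from \eqref{eq}, test with $\dot u-v_0$, and use $\partial_tB_1(t,0)=\int_K(\tau-\tau_0)\dot w$.
\end{proof}

Finally, softening can be moved into the load.

\begin{lemma}\label{l.red}
With $\theta$ as in \eqref{theta}, the function $\tau^r=(g(\xi)-\sigma_c)\theta$ belongs to $W^{1,2}(0,T;L^2(K))$ and $|\dot\tau^r|\le2\beta|\dot w|$. The pair $(u,\xi)$ is a weak solution for the constant law with load $f-J^*\tau^r\in W^{1,2}(0,T;\U^*)$. Compatible data remain compatible, with the same $a_0$.
\end{lemma}

\begin{proof}
We have $\tau^r=w\,(g(\xi)-\sigma_c)/\xi$, with value $0$ where $\xi=0$. On the convex cone $\{|w|\le\xi\}$ this function is continuous and both its partial derivatives are bounded by $\beta$. Since $0\le\dot\xi\le|\dot w|$, the estimate follows. The other claims follow from $\tau=\sigma_c\theta+\tau^r$.
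\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t.main}}

By Proposition \ref{p.ex} it suffices to prove the second statement. An index $n$ marks the quantities attached to $(u_n,\xi_n)$. Constants are independent of $n$. The letter $\omega$ denotes bounded non-negative functions, independent of $n$, with $\omega(r)\to0$ as $r\to0$.

\medskip\noindent{\bf Step I. Weak compactness.}
By \eqref{en}, $X_n$ is bounded in $C([0,T];\X)$ and $\int_0^T\D_n(\dot u_n)\le C$. Hence $A_{\eta_n}\dot u_n\to0$ in $L^2(0,T;\U^*)$, and $\ddot u_n$ is bounded in that space. By the Arzel\`a--Ascoli theorem and \eqref{trace}, along a subsequence
\[
X_n\to X=(u,\dot u)\ \text{ in }C([0,T];L^2\times\U^*),\qquad w_n\to w\ \text{ in }C([0,T];L^2(K)),\qquad\tau_n\overset{*}{\rightharpoonup}\tau .
\]
The limit is bounded in $\X$ and solves the equation in \eqref{eq} with $\eta=0$. We define $\xi$ by \eqref{max}.

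By \eqref{trace}, $\|\delta w_n\|_{L^2(K)}\le\omega(t-s)$. Since $\psi$ is Lipschitz in $w$ and monotone in $\xi$, we get $\Psi_n(0)-\Psi_n(t)\le\omega(t)$. The maps $X_n$ are weakly equicontinuous in $\X$, so \eqref{en} gives
\begin{equation}\label{layer}
E_n(t,0)+\int_0^t\D_n(\dot u_n)=\Psi_n(0)-\Psi_n(t)+\W_n(t)-(X_0,X_n(t)-X_0)_\X\le\omega(t).
\end{equation}
Moreover, integrating by parts along $s=t-r$,
\begin{equation}\label{load}
\Big|\int_r^{t^*}(\delta f_n,\delta\dot u_n)\,dt\Big|\le C\sup_t\|f_n(t)-f_n(t-r)\|_{\U^*}+C\int_r^T\|\dot f_n(t)-\dot f_n(t-r)\|_{\U^*}dt\le\omega(r).
\end{equation}

\medskip\noindent{\bf Step II. The quadratic error.}
Let
\[
\Phi_h(w)=\frac1h\int_0^T\!\!\int_0^tk_h(t-s)\|\delta w\|_{L^2(K)}^2\,ds\,dt .
\]
For fixed $h$ we have $\Phi_h(w_n)\to\Phi_h(w)$. Extend $u$ by reflection and cut-off to an element of $L^2(\R;\U)\cap W^{1,2}(\R;L^2)$, and apply \eqref{trace} to its Fourier transform in time:
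\begin{equation}\label{fourier}
\int_\R|\lambda|\,\|\widehat w(\lambda)\|_{L^2(K)}^2\,d\lambda\le C\int_\R|\lambda|\,\|\widehat u(\lambda)\|_{L^2}\|\widehat u(\lambda)\|_\U\,d\lambda<\infty .
\end{equation}
Thus $\|\delta w\|_{L^2(K)}^2/(t-s)^2$ is integrable. The functions $r^2k_h(r)/h=(r/h)^2e^{-r/h}$ are uniformly bounded and tend to $0$ pointwise. By dominated convergence, $\Phi_h(w)\to0$ as $h\to0$.

\medskip\noindent{\bf Step III. The main estimate.}
Fix $t^*$, put $\zeta=\xi(t^*)$, and define
\[
p_n(t)=\tfrac12\int_K\int_0^{\xi_n(t)}(\lambda^2-\zeta^2)^+m(\lambda)\,d\lambda .
\]
This function measures the damage of the viscous solution in excess of $\xi(t^*)$. It is non-decreasing and $p_n(0)=0$. For $s<t\le t^*$ we apply Lemma \ref{l.two} at the level $\zeta\vee|w_n(s)|\vee|w_n(t)|$. We have $|w(s)|,|w(t)|\le\zeta$, and $P$ is $2\sigma_c$-Lipschitz by \eqref{psi1} and \eqref{psi2}. Hence, with $e_n=4\sigma_c\sup_t\|w_n(t)-w(t)\|_{L^1(K)}\to0$,
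\[
B_{i,n}\ge\delta p_n-\omega(t-s)-e_n\quad(i=1,2),\qquad B_n\ge\delta p_n-\tfrac\beta2\|\delta w_n\|_{L^2(K)}^2-e_n .
\]
We insert these bounds in \eqref{M}, with $k=k_h$. By Fubini's theorem,
\[
0\le\frac1h\iint k_h\,\delta p_n=\int_0^{t^*}\big(k_h(t^*-s)-k_h(s)\big)p_n(s)\,ds .
\]
So the terms which contain $p_n$ add up to
\[
\int_0^{t^*}k_h(t^*-s)\big(p_n(t^*)-p_n(s)\big)ds+\frac2h\iint k_h\,\delta p_n+\int_0^{t^*}k_h(t)p_n(t)\,dt\ge(1-e^{-t^*/h})\,p_n(t^*).
\]
Using \eqref{layer} and \eqref{load} for the remaining terms, we obtain
\begin{equation}\label{key}
Z_{h,n}(t^*)+\iint k_h\,\D_n(\delta\dot u_n)+(1-e^{-t^*/h})\,p_n(t^*)\le\eps_{n,h},
\end{equation}
where $\eps_{n,h}=\int_0^Tk_h\,\omega\,dr+\beta\,\Phi_h(w_n)+(2+2T/h)\,e_n$. This number does not depend on $t^*$, and by Step II
\begin{equation}\label{small}
\lim_{h\to0}\ \limsup_{n\to\infty}\ \eps_{n,h}=0 .
\end{equation}
Each of the three terms in \eqref{key} gives one of the convergences in the theorem.

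\medskip\noindent{\bf Step IV. The internal variable.}
By \eqref{key} and \eqref{small}, $p_n(t^*)\to0$. Since $m>0$ a.e.\ on $(0,\xi_c)$, it follows that $(\xi_n(t^*)\wedge\xi_c-\xi(t^*))^+\to0$ in measure. Conversely, $\xi_n(t^*)\ge\xi_0\vee\max_i|w_n(s_i)|$ for any finite set of times $s_i\le t^*$. Hence $(\xi(t^*)\wedge\xi_c-\xi_n(t^*))^+\to0$ in measure. Therefore $\xi_n(t^*)\wedge\xi_c\to\xi(t^*)\wedge\xi_c$ in $L^2(K)$, for every $t^*$.

In particular $\Psi_n(t)\to\Psi(u(t),\xi(t))$ for every $t$. On $\{\xi>0\}$ the tractions $\tau_n$ converge in measure to $\partial_w\psi(w,\xi)$. On $\{\xi=0\}$ we have $w=0$ and $|\tau|\le\sigma_c$. This proves the inclusion in \eqref{eq}.

\medskip\noindent{\bf Step V. Strong convergence.}
Write $k_h*F(t)=\int_0^tk_h(t-s)F(s)\,ds$ and $X_n^h=k_h*X_n+e^{-t/h}X_0$. By Jensen's inequality, \eqref{layer} and \eqref{key},
\begin{equation}\label{approx}
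\sup_t\tfrac12\|X_n(t)-X_n^h(t)\|_\X^2\le\eps_{n,h}+\sup_te^{-t/h}\omega(t),
\end{equation}
and the last term tends to $0$ with $h$.

Fix $h$. The formula $h\,k_h*\dot F=F-k_h*F-e^{-t/h}F(0)$ shows that $k_h*\dot u_n$ is bounded in $\U$ and $k_h*\ddot u_n$ is bounded in $L^2$, uniformly in $n$ and $t$. By \eqref{eq},
\[
A_\mu(k_h*u_n)=k_h*f_n-J^*(k_h*\tau_n)-\rho\,k_h*\ddot u_n-A_{\eta_n}(k_h*\dot u_n).
\]
The first three terms on the right range in a compact subset of $\U^*$, and the last tends to $0$ uniformly. Hence $\{X_n^h(t):n\in\mathbb N,\ t\in[0,T]\}$ is precompact in $\X$. By \eqref{small}, \eqref{approx} and the continuity of each $X_n$, the set of all values $X_n(t)$ is totally bounded in $\X$. Together with Step I this gives $X_n\to X$ in $C([0,T];\X)$. So $(u,\xi)$ is a weak solution.

\medskip\noindent{\bf Step VI. Energy balance.}
We have
\[
(1-e^{-t/h})\,\dot u_n(t)=\int_0^tk_h(t-s)\,\delta\dot u_n\,ds+k_h*\dot u_n(t).
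\]
We use this identity for $t\ge h$ and \eqref{layer} for $t\le h$. With \eqref{key} for $t^*=T$ we find
\[
\int_0^T\D_n(\dot u_n)\,dt\le\omega(h)+8\eps_{n,h}+C_h\max\eta_n .
\]
Letting $n\to\infty$ and then $h\to0$ shows that the left side tends to $0$. Now every term of \eqref{en} converges, for every $t$. \qed

\subsection{Proof of Theorem \ref{t.reg}}

By Lemma \ref{l.red} we may assume that the law is constant. Then $B_1,B\ge0$ by \eqref{twoconst}. Constants may depend on the solution, but not on $h$ or $t^*$.

\medskip\noindent{\bf Step I. Proof of (ii).}
By \eqref{twoconst} and $\xi\ge\xi_0$,
\[
\Big|\int_K(\tau-\tau_0)\jump{v_0}\Big|\le\Big(\int_K\xi_0|\tau-\tau_0|^2\Big)^{1/2}\Big(\int_K\frac{\jump{v_0}^2}{\xi_0}\Big)^{1/2}\le C\sqrt Y .
\]
Since $\|f(t)-f(0)\|_{\U^*}^2\le Ct$, identity \eqref{Y} gives $\dot Y\le C\sqrt Y+Ct$. Hence $(E-B_2)(t,0)\le Y(t)\le Ct^2$. By \eqref{M}, Young's inequality and Lemma \ref{l.A1},
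\[
Z_h(t^*)+\tfrac12\iint k_h\,\D(\delta\dot u)\le Ch^2+C\iint k_h\|\delta f\|_{\U^*}^2\le Ch^2 .
\]
The second part of Lemma \ref{l.A1} yields $\dot X\in L^\infty(0,T;\X)$ and $\ddot u\in L^2(0,T;\U)$.

\medskip\noindent{\bf Step II. Proof of (i).}
By \eqref{M}, the first term of that identity is absolutely continuous in $t^*$. We differentiate, multiply by the square of time and integrate. Since $(E-B_2)(t,0)$ is bounded, we get
\begin{equation}\label{weight}
(t^*)^2Z_h(t^*)+\iint k_h\,t^2\Big[\D(\delta\dot u)+\frac2hB\Big]\le Ch^2+\iint k_h\big[2t(E+B_1)+t^2(\delta f,\delta\dot u)\big].
\end{equation}
Let $G=\langle\rho\,\delta\dot u,\delta u\rangle$. We test the difference of the equations at times $t$ and $s$ with $\delta u$, and use $2B_1=2B+\int_K\delta\tau\,\delta w$. This gives
\[
2(E+B_1)=2B+\big[4\K(\delta\dot u)+(\delta f-A_\eta\delta\dot u,\delta u)\big]-(\partial_t+\partial_s)G .
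\]
We estimate in turn the contributions of these three terms to \eqref{weight}.

First, $2tB\le(2t^2/h+h)B$, and $h\iint k_hB\le Ch^2$ because $B\le\sigma_c\int_K\delta\xi$.

Second, let $Q=\|\delta f\|_{\U^*}^2+\|\delta u\|_\U^2+\|\delta\dot u\|_{\U^*}^2$. By Lemma \ref{l.A1}, $\iint k_hQ\le Ch^2$. As $\K(\delta\dot u)\le C\|\delta\dot u\|_{\U^*}\|\delta\dot u\|_\U$, we have
\[
t\big[4\K(\delta\dot u)+(\delta f-A_\eta\delta\dot u,\delta u)\big]+t^2(\delta f,\delta\dot u)\le\tfrac12t^2\,\D(\delta\dot u)+CQ .
\]

Third, $|G|\le CQ$ and $|G|\le C(t-s)\sqrt E$. Integrating by parts along the lines $t-s=\text{const}$,
\begin{align*}
-\iint k_h\,t\,(\partial_t+\partial_s)G&=-t^*\!\int_0^{t^*}k_h(t^*-s)G(t^*,s)\,ds+\int_0^{t^*}t\,k_h(t)G(t,0)\,dt+\iint k_hG\\
&\le\tfrac12(t^*)^2Z_h(t^*)+Ch^2 .
\end{align*}
Altogether $(t^*)^2Z_h(t^*)+\iint k_h\,t^2\,\D(\delta\dot u)\le Ch^2$, and Lemma \ref{l.A1} gives (i). \qed

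\subsection{Proof of Theorem \ref{t.reg0}}

We apply Theorem \ref{t.main} with $\eta_n=1/n$ and $f_n=f+A_{\eta_n}v_0$. These data are compatible, with the same $a_0$ and $\tau_0$, and $\delta f_n=\delta f$. The viscous solutions have the regularity of Theorem \ref{t.reg}(ii). It suffices to bound them uniformly in $n$, so we drop the index. All constants below are independent of $n$.

\medskip\noindent{\bf Step I. The initial time.}
Since $\|\delta u\|_{L^2}\le C(t-s)$, from \eqref{trace} and \eqref{two} we get
\begin{equation}\label{coer}
\|\delta w\|_{L^2(K)}^2\le C(t-s)\sqrt E,\qquad E+B_1\ge\tfrac12E-C(t-s)^2 .
\end{equation}
As $\jump{v_0}=0$ and $f$ is bounded in $L^2$, identity \eqref{Y} gives $\dot Y\le C\sqrt{E(t,0)}$. With \eqref{coer} this implies $E(t,0)\le Ct^2$ and $Y(t)\le Ct^2$. Using \eqref{two} and \eqref{coer} to bound $B(t,0)$ from below, we conclude that
\begin{equation}\label{start}
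E(t,0)\le Ct^2,\qquad(E-B_2)(t,0)\le Ct^2 .
\end{equation}

\medskip\noindent{\bf Step II. Proof of (i).}
Set
\[
Z(t)=\int_0^t\frac{E(t,s)}{(t-s)^2}\,ds,\qquad V(t)=\int_0^t\|\dot w\|_{L^2(K)}^2\,ds .
\]
For each $n$ these functions are bounded. We regard $u$ as a solution for the constant law, as in Lemma \ref{l.red}, and call $\widetilde Y$ the corresponding function of Lemma \ref{l.init}. By \eqref{Y} and \eqref{start}, its derivative is at most $Ct-\int_K(\tau^r-\tau^r(0))\dot w$. Therefore
\[
\widetilde Y(t)\le Ct^2+\beta\int_K\Big(\int_0^t|\dot w|\,ds\Big)^2,\qquad\int_0^{t^*}\frac{\widetilde Y(t)}{t^2}\,dt\le C+CV(t^*),
\]
the second bound by Hardy's inequality. We use \eqref{M} for the constant law with $k(r)=(r+\eps)^{-2}$, discard the non-negative terms containing $B_1$, $B$ and $\D$, and let $\eps\to0$. With Lemma \ref{l.A2} and $|\dot\tau^r|\le2\beta|\dot w|$ we obtain
\begin{align}
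Z(t^*)&\le\int_0^{t^*}\frac{\widetilde Y}{t^2}\,dt+\iint\frac{\langle\delta f,\delta\dot u\rangle}{(t-s)^2}-\iint\frac{\int_K\delta\tau^r\,\delta\dot w}{(t-s)^2}\notag\\
&\le C+\int_0^{t^*}Z\,dt+CV(t^*).\label{Z}
\end{align}

To bound $V$, extend $u$ to $I=(-1,t^*)$ by $u(t)=u_0+tv_0$ for $t<0$. By \eqref{start}, $\|\delta X\|_\X\le C(t-s)$ whenever $s\le0$. Hence
\[
\|u\|_{H^{1/2}(I;\U)}^2+\|u\|_{H^{3/2}(I;L^2)}^2\le C+C\int_0^{t^*}Z\,dt .
\]
A second order reflection and a cut-off extend $u$ to $\R$ with control of both norms, uniformly in $t^*$ since $|I|\ge1$. The computation \eqref{fourier}, with $|\lambda|^2$ in place of $|\lambda|$, then gives $V(t^*)\le C+C\int_0^{t^*}Z\,dt$. By \eqref{Z} and Gronwall's lemma, $V(T)\le C$. So the limit opening lies in $W^{1,2}(0,T;L^2(K))$, and (i) follows from \eqref{max}.

\medskip\noindent{\bf Step III. Proof of (ii).}
We return to the original law. Lemma \ref{l.two} and the second inequality in \eqref{trace} give $B\ge-C(t-s)E$. From \eqref{M}, \eqref{coer}, \eqref{start} and Lemma \ref{l.A1},
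\[
\tfrac12Z_h(t^*)\le Ch^2+\int_0^{t^*}Z_h\,dt+C\iint\frac{t-s}h\,k_h\,E .
\]
Now $\frac{t-s}hk_h(t-s)=\int_s^tk_h(t-r)k_h(r-s)\,dr$ and $E(t,s)\le2E(t,r)+2E(r,s)$. So the double integral is at most $4\int_0^{t^*}Z_h\,dt$. Gronwall's lemma gives $Z_h\le Ch^2$, and Lemma \ref{l.A1} bounds $\dot X$ in $L^\infty(0,T;\X)$. \qed

\subsection{Proof of Theorem \ref{t.non}}

We build a sequence of small cracks which accumulate at the origin at time $0$. Each crack vibrates within its elastic range, and the stress it emits opens the next, larger one in many small increments.

\medskip\noindent{\bf Step I. The opening.}
Let $I=[\frac45,\frac65]$; the intervals $2^{-j}I$ are pairwise disjoint. Fix $0\le\varphi\in C_c^\infty(\frac9{10},\frac{11}{10})$ with $\varphi\not\equiv0$. Fix also smooth functions $\chi,\Theta,e:\R\to[0,1]$ such that
\begin{itemize}
\item $\chi$ is supported in $I$ and equals $1$ on the support of $\varphi$;
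\item $\Theta$ has compact support in $(0,1)$ and $\{\Theta=1\}=[\frac14,\frac34]$;
\item $e$ is $2\pi$-periodic and $\{e=0\}=[0,\frac\pi4]+2\pi\mathbb Z$.
\end{itemize}
For a large number $N$ put
\[
\alpha(s)=\tfrac12\Theta(s)\sin Ns,\qquad\vartheta(s)=\Theta(s)\big(1-e(Ns)/N\big),\qquad S=\{\vartheta=1\}.
\]
Below, $c$, $C$ and $O(1)$ are independent of $N$, while $C_N$ may depend on it. On $S$ we have $\Theta=1$, $\alpha'\ge N/4$ and $\sin(Ns+\frac\pi4)\ge\frac12$. The set $S$ is a finite union of intervals, of total length at least $c>0$. So there is a smooth function $H$ with $H(0)=0$, $H(1)=1$, $0\le H'\le C$, and $H'=0$ outside $S$. The function $\gamma=H\vartheta\in C_c^\infty(0,1)$ satisfies $|\gamma'|\le C$.

Define the local times
\[
s_j=j(j+1)t-j\quad\text{if }\eta>0,\qquad s_j=2^j(t-x)-1\quad\text{if }\eta=0 .
\]
Where $0<s_j<1$, we have $s_i\ge1$ for $i>j$ and $s_i\le0$ for $i<j$. With sums over $j\ge j_0$, where $j_0\ge4$ will be large, set
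\[
\xi=\sum_j8^{-j}H(s_j)\varphi(2^jx),\qquad\theta=\sum_j\big[\vartheta(s_j)\chi(2^jx)+\alpha(s_j)\chi(2^{j+1}x)\big],
\]
and $w=\xi\theta$, $\tau=g(\xi)\theta$. Then $-\frac12\le\theta\le1$ and
\[
w=\sum_j8^{-j}W(s_j,2^jx),\qquad W(s,x)=\gamma(s)\varphi(x)+\tfrac18\alpha(s)\varphi(2x).
\]
Since $\theta=1$ wherever $\dot\xi>0$, conditions \eqref{kkt} hold with $\xi_0=0$. Also $\xi(t)\not\equiv0$ for $t>0$.

The $j$-th term of $\tau$ is supported in $\{0<x<2^{1-j}\}$, and also in $\{0<t<2^{2-j}\}$ if $\eta=0$. Its time derivative is bounded by $C_N\partial_ts_j$. So its norm in $W^{1,2}(0,T;L^{3/2}(K))$ is at most $C_N2^{-j/6}$. As $J$ maps $\U$ into $L^3(K)$, we get $J^*\tau\in W^{1,2}(0,T;\U^*)$, with value $0$ at $t=0$.

\medskip\noindent{\bf Step II. The load.}
Let $z$ solve $\ddot z=\Delta(z+\eta\dot z)$ in $\Om^+$, with zero initial data, $z=w/2$ on $K$, $z=0$ on $\{y=1\}$, and Neumann conditions on $\{x=\pm1\}$. Let $q=\partial_y(z+\eta\dot z)|_K$. In Steps III and IV we show that $z\in W^{1,2}(0,T;H^1)\cap W^{2,2}(0,T;L^2)$, and that $N$ and $\eps\in(0,\frac12)$ can be chosen so that
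\begin{itemize}
\item[(a)] $q(0)=0$, $\dot q$ is bounded, and $\sup|q|\to0$ as $j_0\to\infty$;
\item[(b)] for large $j_0$, we have $q>0$ wherever $\vartheta(s_j)>1-\eps$ and $2^jx\in I$ for some $j\ge j_0$.
\end{itemize}
Assume this, take $j_0$ so large that also $|q|<\eps\sigma_c$, and put $\ell=\tau-q$ and $f=J^*\ell$. Where $\theta\le1-\eps$ we have $|\tau|\le(1-\eps)\sigma_c$, hence $|\ell|<\sigma_c$. Where $\theta>1-\eps$ we have $0\le\tau\le\sigma_c$ and, by (b), $0<q<\sigma_c$; again $|\ell|<\sigma_c$. Thus $u=0$, $\xi=0$ is a weak solution, with traction $\ell$.

The odd extension of $z$ satisfies $\ddot z+A_\mu z+A_\eta\dot z=-J^*q=f-J^*\tau$. So $(z,\xi)$ is a second weak solution. It is regular enough to test the equation with $\dot z$ and to use \eqref{chain}, which gives \eqref{en}.

\medskip\noindent{\bf Step III. The case $\eta>0$.}
Here $w\in C^\infty([0,T];H^3(\R))$, all its time derivatives vanish at $t=0$, and it is supported in $\{0\le x\le\frac14\}$. Let $\mathcal Pw$ be its Poisson extension to $\{y>0\}$, so that $\partial_y\mathcal Pw=-|D|w$ on $\{y=0\}$, where $|D|=(-\partial_x^2)^{1/2}$. Let $\zeta\in C_c^\infty(\{x^2+y^2<1\})$ equal $1$ on the disc of radius $\frac12$. We write $z=z^0+z^1$ with $z^0=\frac12\zeta\,\mathcal Pw$. Then $z^1$ has homogeneous data and solves the equation with right side $F=\Delta(z^0+\eta\dot z^0)-\ddot z^0$. Since $\nabla\zeta$ vanishes near the support of $w$,
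\[
\|\partial_t^iF(t)\|_\infty\le C\sum_{l\le i+2}\|\partial_t^lw(t)\|_\infty .
\]
The energy estimate for $\ddot z^1$ gives $\|\ddot z^1(t)\|_{H^1}\le C\sup_{[0,t]}\|\ddot F\|_\infty$. The function $p=z^1+\eta\dot z^1$ solves $\Delta p=\ddot z^1-F\in L^4$ with homogeneous boundary conditions. Reflecting across the sides of the rectangle and using interior $W^{2,4}$ estimates, we get
\[
\|\nabla p(t)\|_\infty\le C\sup_{[0,t]}\sum_{l\le4}\|\partial_t^lw\|_\infty .
\]
The right side is at most $C_Nj^88^{-j}$ for $t\le1/j$, and at most $C_Nj_0^88^{-j_0}$ for all $t$. The same argument bounds $\nabla\dot p$. Since $q=-\frac12\zeta|D|(w+\eta\dot w)+\partial_yp$, property (a) follows. Moreover, for $0<s_j<1$ and $2^jx\in I$,
\begin{equation}\label{q}
q=\tfrac\eta2\,j(j+1)4^{-j}\big[-(|D|\partial_sW)(s_j,2^jx)+o(1)\big],
\end{equation}
where, for fixed $N$, the error tends to $0$ uniformly as $j\to\infty$.

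The interval $I$ lies to the right of the support of $\varphi(2\,\cdot)$. Hence
\[
-|D|[\varphi(2\,\cdot)](x)=\frac1\pi\int_\R\frac{\varphi(2x')}{(x-x')^2}\,dx'\ge c\qquad\text{for }x\in I,
\]
and $-|D|\partial_sW\ge cN-C$ on $S\times I$. Fix $N$ with $cN-C\ge2$. By compactness there is $\eps$ such that $-|D|\partial_sW\ge1$ on $\{\vartheta>1-\eps\}\times I$. Now \eqref{q} gives (b).

\medskip\noindent{\bf Step IV. The case $\eta=0$.}
Now $w\in H^3(\R^2)$ is supported in $[0,\frac14]^2$. The solution of the wave equation in $\{y>0\}$ which vanishes for $t<0$ and has boundary value $w/2$ is
\[
\tfrac12e^{-y\Lambda}w,\qquad\Lambda=(\partial_t+\partial_x)^{1/2}(\partial_t-\partial_x)^{1/2}.
\]
Here $\partial^{1/2}$ is the causal half derivative, whose symbol is the principal root $(i\lambda)^{1/2}$. This solution is locally of class $H^3$ up to the boundary. For $t\le\frac12$ it is supported in the disc of radius $\frac34$, by finite speed of propagation. So it coincides with $z$, and
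\[
q=-\tfrac12\Lambda w=-\tfrac12\sum_j4^{-j}(LW)(s_j,2^jx),\qquad L=\partial_x^{1/2}(2\partial_s-\partial_x)^{1/2}.
\]
The functions $LW$ and $\partial_sLW$ are bounded and continuous, and they vanish for $s\le0$ by causality. Causality also gives $q(0)=0$, and (a) follows.

Let $(\lambda_1,\lambda_2)$ be the frequencies dual to $(s,x)$. Since $(i\lambda)^{1/2}$ is $\frac12$-H\"older continuous, the symbols of $L$ and $\sqrt2\,\partial_s^{1/2}\partial_x^{1/2}$ differ by at most $C|\lambda_2|$. The $L^1$ norms of $\widehat\gamma$ and $\widehat\alpha$ are bounded independently of $N$. Hence $LW=\sqrt2\,\partial_s^{1/2}\partial_x^{1/2}W+O(1)$, uniformly in $(s,x)$. Furthermore
\[
\partial^{1/2}\gamma(s)=\int_{-\infty}^s\frac{\gamma'(r)\,dr}{\sqrt{\pi(s-r)}}=O(1),\qquad\partial^{1/2}\alpha(s)=\tfrac12\sqrt N\,\Theta(s)\sin\big(Ns+\tfrac\pi4\big)+O(1),
\]
the second formula again by the H\"older continuity of the symbol. Finally,
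\[
\partial^{1/2}[\varphi(2\,\cdot)](x)=-\frac1{2\sqrt\pi}\int_{-\infty}^x\frac{\varphi(2x')}{(x-x')^{3/2}}\,dx'\le-c\qquad\text{for }x\in I .
\]
It follows that $|LW|\le C_0$ for $s\ge1$, with $C_0>0$ independent of $N$, and that $-LW\ge c\sqrt N-C$ on $S\times I$. Choose $N$, and then $\eps$, so that $-LW\ge C_0$ on $\{\vartheta>1-\eps\}\times I$. At a point as in (b) the terms of index $i<j$ vanish, and
\[
2q\ge C_0\Big(4^{-j}-\sum_{i>j}4^{-i}\Big)>0 .
\]
This proves (b), and with it the theorem. \qed

\appendix
\section{Appendix}

We collect two elementary facts on functions with values in a Hilbert space $\mathcal Y$.

\begin{lemma}\label{l.A1}
If $F\in W^{1,2}(0,T;\mathcal Y)$, then $\iint k_h\|\delta F\|^2\le2h^2\|\dot F\|_{L^2}^2$. If $F\in L^2(0,T;\mathcal Y)$, the functions $F_h(t)=h^{-1}\int_0^tk_h(t-s)\,\delta F\,ds$ converge to $\dot F$ in the sense of distributions on $(0,T)$ as $h\to0$, and
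\[
\|F_h(t)\|^2\le h^{-2}\int_0^tk_h(t-s)\|\delta F\|^2\,ds .
\]
\end{lemma}

\begin{proof}
The first claim follows from $\int_r^T\|F(t)-F(t-r)\|^2dt\le r^2\|\dot F\|_{L^2}^2$. For the second, $F_h=(k_h*F)'-k_hF$, where $k_h*F\to F$ in $L^2$ and $k_h\to0$ locally uniformly on $(0,T]$. The last claim is the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l.A2}
For $F,G\in W^{1,2}(0,t^*;\mathcal Y)$,
\[
\Big|\iint\frac{(\delta F,\delta G)_{\mathcal Y}}{(t-s)^2}\Big|\le(4+\pi)\,\|\dot F\|_{L^2(0,t^*)}\|G\|_{L^2(0,t^*)} .
\]
\end{lemma}

\begin{proof}
By density we may take $F$ and $G$ smooth. By symmetry, the integral is the $L^2$ product of $G$ with
\[
\mathrm{p.v.}\!\int_0^{t^*}\frac{F(t)-F(s)}{(t-s)^2}\,ds=\frac{F(t^*)-F(t)}{t^*-t}-\frac{F(t)-F(0)}t+\mathrm{p.v.}\!\int_0^{t^*}\frac{\dot F(s)}{t-s}\,ds .
\]
We conclude by Hardy's inequality and the $L^2$ bound for the Hilbert transform.
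\end{proof}

\end{document}
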